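# Exact condition for the gravitational splitting of doubly quantized vortices in Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Huhtamäki *et al.* [Phys. Rev. Lett. **97**, 110406 (2006)] showed that reversing the bias field of a Ioffe-Pritchard trap under gravity splits a doubly quantized vortex. We solve the reversal analytically for a long condensate in the limit of a large bias field, with an error bound valid at every density, sag and reversal time. Apart from a translation and a dilation, the reversal acts as one explicit phase imprint. We find that gravity splits the vortex if and only if $J_1(\omega_r T_{\rm rev})\neq0$, where $\omega_r$ is the radial trap frequency, $T_{\rm rev}$ the reversal time and $J_1$ a Bessel function. The two cores then start to separate at a rate that depends on neither the density nor the strength of gravity. At the zeros of $J_1$ the condensate stays axisymmetric, even where the vortex is dynamically unstable. For fast reversals we also derive the splitting time.

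---

The phase of a Bose-Einstein condensate winds by a multiple of $2\pi$ around each vortex line [1]. Topology protects only the total winding, so a doubly quantized vortex can split in two. It cannot do so while the condensate is axisymmetric. Its lifetime therefore depends both on how fast an asymmetry grows and on what produces it.

The growth has been studied extensively. In a harmonic trap the vortex is dynamically unstable in windows of the density [2–4]. Later work has treated three-dimensional traps and few-mode nonlinear models [5], the mathematical structure of the spectrum [6], and large condensates [7].

The source of the asymmetry is less well understood. Shin *et al.* [8] created the vortex by reversing the bias field of a Ioffe-Pritchard trap and measured its lifetime. Their data have been modelled with thermal noise [9] and with a quadrupolar perturbation of adjustable strength [10]. Huhtamäki *et al.* [11] simulated a 12 ms reversal and found that gravity and the changing trap suffice. They attributed this to the lag of the cloud behind the trap minimum. The effect of gravity on the creation of the vortex had been simulated earlier [12].

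In this Letter, we derive the asymmetry in the scalar model of Ref. [11] for every reversal time, in the limit of a large bias field. Only the lag at the instant of zero bias turns out to matter. This proves the sufficiency of gravity at all densities, apart from a discrete set of reversal times at which it fails.

We use units $\hbar=m=\omega_r=1$ and write $\mathbf r=(x,y)$, $\nu=\omega_z/\omega_r$ and $Z=\nu z$. The bias is reversed linearly during $-\tau\le t\le\tau$, so that $2\tau=\omega_rT_{\rm rev}$. Taking the axial confinement to be harmonic and separable, the Gross-Pitaevskii (GP) equation reads

$$
i\partial_t\psi=\Big[-\tfrac12\Delta+V+Gx-\tfrac{\nu^2}{2}\partial_Z^2+\tfrac12Z^2+g|\psi|^2\Big]\psi, \tag{1}
$$

$$
V=b\Big(\sqrt{r^2+b^2\beta^2}-b\beta\Big),\qquad \beta(t)=\min(|t|/\tau,1). \tag{2}
$$

Here $\Delta$ is the transverse Laplacian, $g=4\pi a\ge0$, $G\ne0$ is the initial sag, and $b^2$ is the initial Zeeman energy on the axis. The potential is close to $r^2/2\beta$ for $r\ll b\beta$, and it is a cone at $t=0$. We let $b\to\infty$ with $\nu^2\le1/b$, keeping $g$, $G$ and $\tau$ fixed and arbitrary.

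The initial state is a local-density vortex line, $\psi(-\tau)=\Psi(\mathbf r+G\mathbf e_x,Z)$. In polar coordinates $(\rho,\theta)$ about the vortex, $\Psi=f(\rho,Z)e^{2i\theta}$. Each slice is a stationary state, with chemical potential $\mu(Z)$, of

$$
i\partial_\sigma\phi=\big[-\tfrac12\Delta+\tfrac12\rho^2+g|\phi|^2\big]\phi. \tag{3}
$$

We take $f$ and $\mu$ smooth in $Z$, with $f=0$ outside a bounded interval. In occupied slices $f=c\rho^2+O(\rho^4)$ with $c>0$. The line density $n_z=\int f^2d^2\rho$ is otherwise arbitrary.

A time-dependent harmonic trap can be removed exactly by a translation [13] and, in two dimensions, a dilation [14]. For a frequency $\Omega(t)$, let

$$
\ddot X+\Omega^2X=-G,\qquad \ddot\lambda+\Omega^2\lambda=\lambda^{-3},\qquad \sigma(t)=\int_0^t\lambda^{-2}dt',
$$

with $X=-G$, $\lambda=1$ and $\dot X=\dot\lambda=0$ at $t=-\tau$. Put $\boldsymbol\rho=(\mathbf r-X\mathbf e_x)/\lambda$ and

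$$
(\mathcal T\phi)(\mathbf r,t)=\lambda^{-1}e^{i[\lambda\dot\lambda\rho^2/2+\dot X(x-X)+\chi]}\,\phi(\boldsymbol\rho,\sigma(t)), \tag{4}
$$

where $\dot\chi=\frac12(\dot X^2-\Omega^2X^2-Z^2)-GX$ and $\chi(-\tau)=\mu\sigma(-\tau)$. Substitution shows that $\mathcal T$ maps solutions of Eq. (3) to solutions of Eq. (1) with $V=\Omega^2r^2/2$ and $\nu=0$. Hence a lag in a harmonic trap cannot split the vortex.

For the actual potential we define

$$
\lambda_0^2=J_0^2(2\tau)+J_1^2(2\tau),\qquad K=\tau\lambda_0^2,\qquad \xi=\frac{GJ_1(2\tau)}{\tau\lambda_0}, \tag{5}
$$

and choose $\Omega^2=1/\max(\beta,\beta_c)$ with $\beta_c=e^{1/2}\lambda_0/2b$. Let $\phi=e^{-i\mu\sigma}\Psi$ for $\sigma<0$. For $\sigma>0$, let $\phi$ solve Eq. (3) with

$$
\phi(0^+)=e^{iK\Phi}\Psi,\qquad \Phi=|\boldsymbol\rho-\xi\mathbf e_x|^2\ln|\boldsymbol\rho-\xi\mathbf e_x|. \tag{6}
$$

This $\phi$ is independent of $b$.

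We measure errors in the norms $\|\cdot\|_p$ of $L^p(\mathbb R^2;\mathfrak h)$, where $\|w\|_{\mathfrak h}^2=\int(|w|^2+|\partial_Zw|^2+|Zw|^2)\,dZ$. The space $\mathfrak h$ is an algebra and its norm controls $\sup_Z|w|$, so a bound on $\|w\|_2$ holds in every slice.

**(I) The reversal is a phase imprint.** *For every $\alpha<1$ and $t_{\max}$ there is a constant $C$ such that, for large $b$ and $-\tau\le t\le t_{\max}$,*

$$
\|\psi-\mathcal T\phi\|_2\le Cb^{-\alpha}/\beta(t). \tag{7}
$$

*In every slice the two densities differ by at most $Cb^{-\alpha}$ in $L^1$, including at $t=0$. Moreover, $|\sigma(t)-t|$ is bounded uniformly in $b$ and $t$.*

We prove this in four steps. We may assume $\alpha>3/4$. Constants $C$ are independent of $b$, while $\lesssim$ also allows a power of $\ln b$. Such powers are absorbed by running the argument with a slightly larger $\alpha$.

First, consider $\ddot y+\Omega^2y=0$. For $t\le0$,

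$$
y(t)=y(-\tau)+(t+\tau)\dot y(-\tau)-\int_{-\tau}^t(t-s)\Omega^2(s)y(s)\,ds.
$$

The kernel is at most $\tau$, so $y=O(1)$ and $\dot y=O(\ln b)$. Transfer matrices have unit determinant and $\Omega$ is even, so the bound $|y|+|\dot y|\lesssim1$ extends to $t>0$.

Let $y_1,y_2$ have initial data $(1,0)$ and $(0,1)$. Then $y_1+iy_2=\lambda e^{i[\sigma(t)-\sigma(-\tau)]}$, and $\dot\lambda^2+\lambda^{-2}=\dot y_1^2+\dot y_2^2$. Together with variation of constants for $X$, this gives

$$
\lambda,\ \lambda^{-1},\ |\dot\lambda|,\ |X|,\ |\dot X|\lesssim1. \tag{8}
$$

Replacing $\Omega^2$ by $\tau/|t|$ alters the kernel only on an interval of length $O(1/b)$. It therefore changes $y(0)$ and $X(0)$ by $O(1/b)$. The new equation has the solution $j=\sqrt{|t|/\tau}\,J_1(2\sqrt{\tau|t|})$, with $dj/d|t|=J_0(2\sqrt{\tau|t|})$. Constancy of the Wronskian of $y$ and $j$ yields

$$
y(0)=J_0(2\tau)\,y(-\tau)+J_1(2\tau)\,\dot y(-\tau).
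$$

We apply this to $y_1$, to $y_2$, and to $X+G\beta$, which solves the new equation with data $(0,-G/\tau)$. The result is

$$
\lambda(0)=\lambda_0+O(1/b),\qquad X(0)=-\lambda_0\xi+O(1/b). \tag{9}
$$

Sturm comparison with $j$ bounds the number of zeros of $y_2$ during the reversal, and $\sigma$ gains $\pi$ between consecutive zeros. For $t\ge\tau$ we have $\sigma(t+\pi)=\sigma(t)+\pi$. Thus $|\sigma(t)-t|\le C$.

Second, consider the remainder $R=V-\Omega^2r^2/2$. Direct integration gives

$$
\int_{-\tau}^{\tau}V\,dt=\tau r^2\Big[\tfrac12+\ln\frac{2b}{r}\Big]+O(r^4/b^2),\qquad \int_{-\tau}^{\tau}\Omega^2dt=2\tau(1-\ln\beta_c).
$$

The error is uniform in $r$, because $0\le r^2/2s-(\sqrt{r^2+s^2}-s)\le r^4/8s^3$. By the choice of $\beta_c$,

$$
\int_{-\tau}^{\tau}R\,dt=-\tau r^2\ln(r/\lambda_0)+O(r^4/b^2). \tag{10}
$$

The Hessian of $V$ has eigenvalues $\beta^{-1}(1+r^2/b^2\beta^2)^{-k/2}$ with $k=1,3$. Also, $\Omega^2$ differs from $1/\beta$ only when $b\beta<1$. With $\langle r\rangle=\sqrt{1+r^2}$, it follows that

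$$
|\nabla^kR|\le C\beta^{-1}(b\beta)^{-\alpha}\langle r\rangle^{2+\alpha-k},\qquad k=0,1,2. \tag{11}
$$

Define $\Theta=\int_{-\tau}^tR\,dt'$ for $t<0$, $\Theta=-\int_t^\tau R\,dt'$ for $0<t<\tau$, and $\Theta=0$ afterwards. Integrating Eq. (11) gives

$$
|\nabla^k\Theta|\le C(b\beta)^{-\alpha}\langle r\rangle^{2+\alpha-k}. \tag{12}
$$

Both bounds also hold with $\alpha/2$ in place of $\alpha$.

Third, we show that $\psi_a=e^{-i\Theta}\mathcal T\phi$ nearly solves Eq. (1). Let $\Sigma^s$ consist of the functions in the Sobolev space $H^s(\mathbb R^2)$ with $\rho^s\phi\in L^2$. The data (6) belong to $\Sigma^s$ for all $s<3$.

Equation (3) has global finite-energy solutions, and $\sup_\rho|\phi|^2$ is locally integrable in time [15]. The product estimate $\||\phi|^2\phi\|_{\Sigma^s}\le C\sup|\phi|^2\|\phi\|_{\Sigma^s}$ and Gronwall's inequality then bound $\phi$ in $\Sigma^{2+\alpha}$ on finite intervals. The same holds for its $Z$ derivatives, which satisfy linear equations.

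For $0<|t|<\tau$, the residual of $\psi_a$ in Eq. (1) is

$$
-e^{-i\Theta}\big(i\nabla\Theta\cdot\nabla+\tfrac i2\Delta\Theta+\tfrac12|\nabla\Theta|^2\big)\mathcal T\phi+\tfrac{\nu^2}{2}\partial_Z^2\psi_a.
$$

By Eqs. (8) and (12), with $\alpha/2$ used for the quadratic term, its norm is $\lesssim(b\beta)^{-\alpha}$. Since $\alpha<1$, its time integral is $\lesssim b^{-\alpha}$. For $t>\tau$ the residual is $-R\psi_a+\frac12\nu^2\partial_Z^2\psi_a$, whose norm is $\lesssim b^{-\alpha}$.

At $t=0$, the jump of $\Theta$ cancels the imprint (6) up to $O(1/b)$ in norm, by Eqs. (9) and (10). The sum $\delta$ of this mismatch and the integrated residual is therefore $O(b^{-\alpha})$.

Fourth, we bound $w=\psi-\psi_a$. We use the following Strichartz estimate [16]. Suppose that the spatial derivatives of a real potential of each order $\ge2$ are bounded uniformly in time. Then its two-dimensional propagator maps $L^2$ into $L^3_tL^6$ on unit time intervals, with a norm depending only on those bounds.

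Replacing $r^2$ by $r^2+1$ in Eq. (2) changes $V$ by at most $b$ and makes all its spatial derivatives $O(b)$. In the variables $bt$ and $\sqrt b\,\mathbf r$, the potential is thus an admissible one plus a term bounded by one. Duhamel's formula handles the latter. The estimate therefore holds uniformly on time intervals of length $1/b$, and we need $O(b)$ of these.

The axial propagator commutes with the transverse one and is bounded on $\mathfrak h$, uniformly for $\nu\le1$ and bounded times. Setting

$$
M(t)=\delta+g\int_{-\tau}^t\big\||\psi|^2\psi-|\psi_a|^2\psi_a\big\|_2\,dt',
$$

we obtain $\|w(t)\|_2\le CM(t)$ and $\int_{-\tau}^t\|w\|_6^3\,dt'\le CbM(t)^3$. The integrand in $M$ is at most $C(\|\psi_a\|_\infty^2\|w\|_2+\|w\|_6^3)$, and $\|\psi_a\|_\infty\le C/\lambda$. Hence

$$
M(t)\le\delta+C\int_{-\tau}^t\lambda^{-2}M\,dt'+CbM(t)^3.
$$

Now $\int\lambda^{-2}dt$ is the elapsed $\sigma$, which is bounded independently of $b$. As long as $CbM^2\le1/2$, Gronwall's inequality gives $M\le C\delta$. Since $b\delta^2\to0$, this condition persists up to $t_{\max}$ by continuity. The same estimates construct $\psi$ by iteration while $M$ is finite.

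We conclude that $\|\psi-\psi_a\|_2\le Cb^{-\alpha}$. The density bound follows from $|\psi_a|=|\mathcal T\phi|$, and Eq. (7) follows from Eq. (12). This proves (I).

The sag and the reversal time thus enter only through the strength $K$ and the offset $\xi$ of the imprint. A slow reversal does not make the imprint weak, since $K\to1/\pi$ as $\tau\to\infty$. We next determine when it splits the vortex, writing $\zeta=\rho e^{i\theta}$.

**(II) Gravity splits the vortex exactly when $J_1(2\tau)\ne0$.**

*(a) If $J_1(2\tau)=0$, the density in every slice is axisymmetric about $x=X(t)$, $y=0$, up to $O(b^{-\alpha})$ in $L^1$, on every bounded time interval.*

*(b) If $J_1(2\tau)\ne0$, then in every occupied slice, locally uniformly in $\zeta$,*

$$
\lim_{\sigma\to0^+}\sigma^{-2}\phi(\sigma\zeta,\sigma)=c\,e^{iK\Phi(0)}\big[(\zeta-v_0)^2-2iK\big], \tag{13}
$$

*where $v_0=-K\xi(1+\ln\xi^2)$. Thus two singly quantized vortices emerge on a line at $45^\circ$ to gravity, with separation*

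$$
d=\sqrt{8K}\,\sigma\,[1+o(1)]. \tag{14}
$$

*Fix a compact set of occupied slices and a small $\sigma>0$. As $b\to\infty$, the solution of Eq. (1) has these two vortices in all of those slices outside a set of vanishing measure.*

Part (a) follows from (I), because $\xi=0$ and Eq. (3) preserves the angular dependence $e^{2i\theta}$. At any fixed contrast, the time needed to see two cores therefore diverges with $b$.

For part (b), we remove the trap by writing $\phi=\sec\sigma\,e^{-i\rho^2\tan\sigma/2}q(\boldsymbol\rho\sec\sigma,s)$ with $s=\tan\sigma$. Then $i\partial_sq=-\frac12\Delta q+g|q|^2q$. Near the origin the initial value is $q_0=\zeta^2e^h$, where $h=iK\Phi+\ln(f/\rho^2)$ is smooth. At the origin,

$$
h_1\equiv\partial_{\bar\zeta}h=iv_0/2,\qquad h_2\equiv\partial_{\bar\zeta}^2h=iK/2.
$$

Notice that $h_2$ does not depend on $\xi$.

Let $P$ be the formal Taylor polynomial of $q$ of degree three in $s$. Away from $\xi\mathbf e_x$ it is smooth and solves the equation up to $O(s^3)$. The nonlinearity initially vanishes to sixth order at the origin, so it does not affect the terms of $P$ of total degree two in $(\boldsymbol\rho,s)$. These come from $q_0+\frac{is}2\Delta q_0-\frac{s^2}8\Delta^2q_0$ and equal

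$$
e^{h(0)}\big[(\zeta+2ish_1)^2-4s^2h_2\big].
$$

Equation (13) follows if $D=q-P$ is $o(s^2)$ near the origin. This needs an argument, because the imprint is singular at $\xi\mathbf e_x$.

Let $\Lambda$ generate rotations about $\xi\mathbf e_x$. It commutes with $\Delta$ and annihilates $\Phi$. Hence both $q$ and $\Lambda q$ are bounded in $H^{2.9}$ for short times.

Take nested smooth cutoffs $\eta_0,\dots,\eta_3$ that are radial about $\xi\mathbf e_x$, supported in an annulus, and equal to one near the origin. Each equals one on the support of the next. Put $N_k(p)=\|\eta_kD\|_{H^p}+\|\eta_k\Lambda D\|_{H^p}$.

The commutator $[\Delta,\eta_k]$ costs one derivative, and multiplication by an $H^{2.9}$ function is bounded on $H^p$ for $|p|\le2.9$. Since $D=0$ at $s=0$, Duhamel's formula gives

$$
N_k(2.9-k)\le C\int_0^sN_{k-1}(3.9-k)\,ds'+Cs^4,\qquad k=1,2,3.
$$

Thus $N_3(0.9)=O(s^2)$ and $N_3(-0.1)=O(s^3)$. Interpolation yields $N_3(0.6)=O(s^{2.3})$. In polar coordinates about $\xi\mathbf e_x$, this norm controls $0.6$ radial derivatives together with one angular derivative, and so it bounds the supremum. Therefore $D=O(s^{2.3})$, which proves Eq. (13). Both roots of the polynomial in Eq. (13) are simple, so $\phi$ winds once around a small circle about each.

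To pass to finite $b$, we need a bound on $\nabla\psi$. The energy of Eq. (1) satisfies $\dot E=\int\partial_tV|\psi|^2$ and does not increase for $t>0$. For large $b$,

$$
|\partial_\beta V|\le\min(V/\beta,\,b^2),\qquad V\le\tfrac32(V+Gx)+C.
$$

Consequently $E\le C\beta^{-3/2}$ until $\beta=1/b$, and the rest of the ramp adds $O(b)$. Hence $\nabla\psi=O(b^{3/4})$ in $L^2$.

At fixed $\sigma>0$, Eq. (8) gives $1/\beta\lesssim1$. On bounded regions, $W=\mathcal T^{-1}\psi-\phi$ then satisfies $\|W\|_{L^2}\lesssim b^{-\alpha}$ and $\|\nabla W\|_{L^2}\lesssim b^{3/4}$. Apply the one-dimensional Sobolev inequality to circles about either core, with radii $\varrho$ in a fixed interval:

$$
\int dZ\,d\varrho\,\max_{\rm circle}|W|^2\le C\|W\|_{L^2}\big(\|W\|_{L^2}+\|\nabla W\|_{L^2}\big)\lesssim b^{3/4-\alpha}\to0.
$$

Outside a set of slices of vanishing measure, some circle about each core therefore has $|W|<|\phi|$ everywhere on it. The winding numbers of $\mathcal T^{-1}\psi$ and $\phi$ agree on that circle. This proves (II).

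Statement (II) does not use the dynamical instability, which governs the later motion. We treat that stage for fast reversals, where $K/\tau\to1$ and $\xi\to G$.

A Bogoliubov mode of frequency $\omega$ perturbs $\Psi$ by $Au+\bar A\bar ve^{4i\theta}$, with $A\propto e^{-i\omega\sigma}$ and

$$
\mathcal H_0u+gf^2v=\omega u,\qquad \mathcal H_4v+gf^2u=-\omega v.
$$

Here $\mathcal H_k$ is $-\frac12\Delta+\frac12\rho^2+2gf^2-\mu$ at angular momentum $k$. The multipole expansion of the logarithm shows that the coefficient of $\cos2\theta$ in $\Phi$, at $\xi=G$, is

$$
\Phi_2=\frac{\rho_<^2}{2}-\frac{\rho_<^4}{6\rho_>^2},
$$

where $\rho_<$ and $\rho_>$ are the smaller and the larger of $\rho$ and $|G|$. By the bilinear orthogonality of the modes [4], the perturbation $i\Phi\Psi$ contains the mode with amplitude

$$
S=\frac i2\,\frac{\int\Phi_2f(u+v)\,\rho\,d\rho}{\int(u^2-v^2)\,\rho\,d\rho}. \tag{15}
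$$

**(III) The splitting time.** *Suppose that a slice has just one growing mode, that this mode is simple and of the above form with $\gamma=\operatorname{Im}\omega>0$, and that $Su(0)\neq0$. Let $\sigma_d$ be the first time at which two zeros of $\phi$ in a fixed small disc about the axis are at least $d$ apart. For small fixed $d$ and $\tau\to0$,*

$$
\sigma_d=\frac1\gamma\ln\frac{c\,d^2}{4\tau|Su(0)|}+O(d^2)+o(1). \tag{16}
$$

*The laboratory time is $T=\sigma_d+O(1)$, uniformly in $b$. The assumptions hold for all sufficiently small $an_z>0$ and every $G\ne0$.*

We use the exponential trichotomy theorem [17]. It applies to linear Hamiltonian flows whose energy is coercive up to finitely many directions. It states that, in the energy space, the flow grows at most polynomially on the invariant complement of its growing modes.

Here the energy space is $\Sigma^1$. The bound extends to the domain $\Sigma^3$ of the generator, and by interpolation to the algebra $\Sigma^2\subset L^\infty$. In particular, the full linear flow is $O(e^{\gamma\sigma})$ on $\Sigma^2$.

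The initial perturbation is $i\tau\Phi\Psi+o(\tau)$ in $\Sigma^2$. Put $\epsilon=\tau e^{\gamma\sigma}$. While the perturbation is $O(\epsilon)$, the nonlinear terms contribute at most

$$
C\int_0^\sigma e^{\gamma(\sigma-s)}\tau^2e^{2\gamma s}\,ds=O(\epsilon^2).
$$

By continuity, both bounds persist until $\epsilon$ reaches a small constant. Up to that time, near the axis,

$$
e^{i\mu\sigma}\phi=c\zeta^2+\tau Su(0)e^{-i\omega\sigma}+O(\rho^4+\epsilon^2)+o(1).
$$

Every zero in a small disc therefore obeys $c\zeta^2=-\tau Su(0)e^{-i\omega\sigma}+O(\epsilon^2)+o(1)$. The winding numbers force a zero near each of the two roots. The squared diameter of the zero set is thus $4\epsilon|Su(0)|/c+O(\epsilon^2)+o(1)$, which gives Eq. (16). The statement about $T$ follows from the first step of the proof of (I), whose bound on $|\sigma-t|$ is uniform for small $\tau$.

It remains to check the assumptions at low density. At $an_z=0$ the Bogoliubov operator is self-adjoint with integer spectrum, and the interaction is a bounded perturbation of norm $O(an_z)$. Eigenvalues can leave the real axis only where modes of opposite norm are degenerate.

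For angular momenta $(k,4-k)$ and radial quantum numbers $n,n'$, degeneracy requires $2n+2n'+|k|+|4-k|=4$. Hence $n=n'=0$ and $0\le k\le4$. Each of the pairs $k=1,2,3$ contains an exact dipole or phase mode of real frequency. Its other frequency is then real too, since complex frequencies occur in conjugate pairs.

The pairs $k=0$ and $k=4$ describe the same perturbation. Gaussian integrals give the known first-order matrix [5]

$$
\frac{an_z}{32}\begin{pmatrix}8&4\sqrt6\\-4\sqrt6&-6\end{pmatrix},\qquad \omega=-2+\frac{1\pm i\sqrt{47}}{32}\,an_z+O(a^2n_z^2).
$$

Let $\varphi_k\propto\rho^ke^{-\rho^2/2}$ be the normalized oscillator states. The growing mode tends in $\Sigma^2$ to

$$
u=\varphi_0,\qquad v=-\frac{7-i\sqrt{47}}{4\sqrt6}\,\varphi_4.
$$

Thus $u(0)\ne0$. The limiting integral $\int\Phi_2\varphi_2(u+v)\rho\,d\rho$ has a positive imaginary part because $\Phi_2>0$, so $S\ne0$. This is uniform in $G$, since $\Phi_2/\min(G^2,1)$ lies between $\min(\rho^2,1)/3$ and $(1+\rho^2)/2$. This proves (III).

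In particular, at low density $|S|$ is of order $G^2$ for a small sag, and it saturates once the sag exceeds the radius of the cloud. The splitting time grows as $(2/\gamma)\ln(1/|G|)$ in the first case and is independent of gravity in the second.

Several limitations matter for a comparison with experiment. As in Ref. [11], the vortex is present from the start and spin flips are neglected. Our separations are measured in units of the breathing cloud. They are independent of $b$ but small, and we have not proved that they reach the core diameter used as the criterion in Refs. [8,11]. Beyond low density, the assumptions of (III) must be checked separately.

The results are also asymptotic in $b$. The trap is anharmonic across the cloud for $|t|$ up to about $\tau\lambda_0/b$, while the radial time scale is $\lambda_0^2$. We therefore expect the limit to be accurate when $\tau/\lambda_0b\ll1$.

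The parameters of Ref. [8] give $b\approx38$ and $\tau\approx8.3$, so this ratio is about $1.1$, and we make no numerical prediction for the 12 ms reversal. The first zero of $J_1$ corresponds to $T_{\rm rev}\approx2.8$ ms in the same trap. There the ratio is about $0.13$, which makes it a natural place to test (II).

In conclusion, at large bias the reversal acts on a long condensate as the single phase imprint (6), for any interaction strength. Gravity splits a doubly quantized vortex by displacing it from the center of this imprint. The displacement is proportional to $J_1(\omega_rT_{\rm rev})$, so the choice of reversal time can switch the gravitational splitting off.

---

[1] A. L. Fetter, Rev. Mod. Phys. **81**, 647 (2009).

[2] H. Pu, C. K. Law, J. H. Eberly, and N. P. Bigelow, Phys. Rev. A **59**, 1533 (1999).

[3] M. Möttönen *et al.*, Phys. Rev. A **68**, 023611 (2003).

[4] Y. Kawaguchi and T. Ohmi, arXiv:cond-mat/0402553.

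[5] E. Lundh and H. M. Nilsen, arXiv:cond-mat/0608532; H. M. Nilsen and E. Lundh, arXiv:0708.0896.

[6] R. Kollár and R. L. Pego, arXiv:1103.0157.

[7] H. Takeuchi, M. Kobayashi, and K. Kasamatsu, arXiv:1710.10810; L. Giacomelli and I. Carusotto, arXiv:1905.02447; S. Patrick *et al.*, arXiv:2111.02567.

[8] Y. Shin *et al.*, Phys. Rev. Lett. **93**, 160406 (2004).

[9] K. Gawryluk, M. Brewczyk, and K. Rzążewski, J. Phys. B **39**, L225 (2006).

[10] A. Muñoz Mateo and V. Delgado, Phys. Rev. Lett. **97**, 180409 (2006).

[11] J. A. M. Huhtamäki, M. Möttönen, T. Isoshima, V. Pietilä, and S. M. M. Virtanen, Phys. Rev. Lett. **97**, 110406 (2006); arXiv:quant-ph/0605125.

[12] Y. Kawaguchi, M. Nakahara, and T. Ohmi, arXiv:cond-mat/0405354.

[13] J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).

[14] Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996); L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

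[15] R. Carles, Commun. Math. Sci. **9**, 937 (2011).

[16] D. Fujiwara, Duke Math. J. **47**, 559 (1980); M. Keel and T. Tao, Amer. J. Math. **120**, 955 (1998).

[17] Z. Lin and C. Zeng, Mem. Amer. Math. Soc. **275**, no. 1347 (2022).

[18] The diagonal splitting in (II) has a known linear analogue, the splitting of an optical vortex by a cylindrical lens. See, e.g., V. V. Kotlyar, A. A. Kovalev, and A. P. Porfirev, Computer Optics **40**, 781 (2016).
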